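\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cj}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Denominators of volumes of divisors on Calabi--Yau type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao showed that the volumes of integral divisors on $\epsilon$-lc Calabi--Yau pairs of a given dimension form a discrete set. We control their denominators without bounding the volumes. Up to one denominator, which depends only on the dimension and on $\epsilon$, each such volume is an integer multiple of a volume on the $K$-trivial base of the maximal rationally connected fibration. On polarized pairs of bounded degree, one denominator serves for all sums of pseudo-effective integral divisors of bounded degree.
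\end{abstract}

\maketitle
\tableofcontents
The ground field is $\CC$.

\section{Introduction}
Let $(X,B)$ be an $\epsilon$-lc Calabi--Yau pair of dimension $d$, with arbitrary rational coefficients, and let $A$ be an integral divisor on $X$. By \cite[Theorem 1.1]{Jia25}, $\vol(A)$ belongs to a discrete set determined by $d$ and $\epsilon$. Equivalently, its denominator is bounded in terms of $d$, $\epsilon$ and an upper bound for $\vol(A)$. We prove two theorems in which no upper bound for $\vol(A)$ appears.

The first says that the boundary and the rationally connected part of $X$ together contribute a single denominator.

\begin{thm}\label{main1}
Given $d\in\N$ and $\epsilon\in(0,1)$, there is $N\in\N$ with the following property. Let $(X,B)$ be an $\epsilon$-lc Calabi--Yau pair of dimension $d$, and $A$ an integral divisor on $X$. Then there are
\begin{itemize}
\item a terminal projective variety $Y$ with $K_Y\sim_\Q0$, birational to the base of the maximal rationally connected fibration of a resolution of $X$, and
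\item an integral divisor $D$ on $Y$,
\end{itemize}
such that
$$\vol(A)\in\frac{\vol(D)}{N}\,\Z .$$
If $\dim Y\le2$, then $N\vol(A)\in\Z$. This covers all rationally connected $X$ and all uniruled threefolds.
\end{thm}

The second applies to $K$-trivial varieties as well. It replaces the single divisor of \cite{Jia25} by a cone of divisors, which may reach the boundary of the pseudo-effective cone.

\begin{thm}\label{main2}
Let $(X,B)$ be an $\epsilon$-lc Calabi--Yau pair of dimension $d$, and $H$ an ample integral divisor with $H^d\le b$. Let $D_1,\dots,D_k$ be pseudo-effective integral divisors with $D_i\cdot H^{d-1}\le b$.
\begin{enumerate}
\item There is $N\in\N$, depending only on $d,\epsilon,b$, such that
$$N\vol(m_1D_1+\dots+m_kD_k)\in\Z\quad\text{for all }m_1,\dots,m_k\in\Z_{\ge0}.$$
\item The function $\vol(t_1D_1+\dots+t_kD_k)$ on $\R^k_{\ge0}$ is polynomial on each cone of a finite rational fan. It belongs to a finite set of functions depending only on $d,\epsilon,b,k$.
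\end{enumerate}
\end{thm}

Each theorem implies Jiao's. One can combine Theorem \ref{main1} with the case $B=0$, which follows from \cite[Corollary 1.6]{Bir23}. Alternatively, one can apply Theorem \ref{main2} on the ample model of $A$, with $k=1$ and $D_1=H=A$.

One would like to have $N\vol(A)\in\Z$ in all cases, with $N$ depending only on $d$ and $\epsilon$. We do not prove this. By Theorem \ref{main1}, it is equivalent to the same statement for terminal $K$-trivial varieties of dimension at least three.

Our proofs use the Birkar--Shokurov conjecture on Cartier divisors, established in the recent preprint \cite{OAI26} and stated below as Theorem \ref{BS}. They do not use abundance, or any minimal models beyond those of \cite{BCHM10}.

\section{Preliminaries}
Our terminology is that of \cite{Kol13} and \cite{Laz04}. A \textbf{Calabi--Yau pair} is a projective lc pair $(X,B)$, where $B\ge0$ is a $\Q$-divisor and $K_X+B\sim_\Q0$. An \textbf{integral divisor} is a Weil divisor. If it is not $\Q$-Cartier, then its volume and its pseudo-effectivity are those of its strict transform on a small $\Q$-factorialization. A divisor on a point has volume $1$.

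A \textbf{valuation} always means $v=q\ord_E$, where $q\in\N$ and $E$ is a prime divisor over $X$. Its log discrepancy is written $a_{X,B}(v)$, or $a_X(v)$ if $B=0$.

On a klt Calabi--Yau pair, every big $\R$-Cartier divisor is, up to $\R$-linear equivalence and scaling, a klt adjoint divisor. So it has minimal models and an ample model by \cite{BCHM10}. These are crepant for $(X,B)$, and we write $a_B$ for their common log discrepancy function.

We fix a non-principal ultrafilter on $\N$. The words \textbf{almost all} and the symbol $\lim$ refer to it. When we work with a sequence of varieties we often drop the index $n$, and ``bounded'' means bounded independently of $n$.

\subsection{Log boundedness}
We collect the boundedness results that we need.

\begin{thm}\label{known}
Given $d,\epsilon,b$, there is $r\in\N$ such that the following hold for every $\epsilon$-lc Calabi--Yau pair $(X,B)$ of dimension $d$.
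\begin{enumerate}
\item \textup{(\cite[Theorem 3.5 and its proof]{Jia25})} If $A$ is ample and integral with $A^d\le b$, then $rA$ is very ample, and $rD$ is Cartier for every $\Q$-Cartier integral divisor $D$.
\item \textup{(\cite{HQZ25}, \cite[Lemma 2.4]{Jia25})} The same bound on Cartier indices holds if there is a $\Q$-Cartier divisor $A$ with $\vol(A)\ge1$ such that $(X,B+\frac1bA')$ is klt for all $A'\in|A|_\Q$.
\item \textup{(\cite[Theorem 1.8]{Bir21})} Let $H$ be very ample with $H^d\le b$, and let $G\ge0$ be $\R$-Cartier with $G\cdot H^{d-1}\le b$. Then $v(G)\le r\,a_B(v)$ for all $v$.
\item \textup{(\cite[Theorem 1.1]{Bir23b}, \cite{Amb05}, \cite[Theorem 1.3]{Bir22})} Let $f:X\to Z$ be a contraction such that $-K_X$ is big over $Z$. Then $Z$ underlies an $\epsilon'$-lc Calabi--Yau pair, where $\epsilon'>0$ depends only on $d,\epsilon$. If $H_Z$ is very ample on $Z$ of degree at most $b$, then $X$ has a very ample divisor $H$ with $H^d\le r$ and $f^*H_Z\cdot H^{d-1}\le r$.
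\end{enumerate}
\end{thm}

For (3), note that $B\cdot H^{d-1}=-K_X\cdot H^{d-1}\le(d-1)H^d+2$ by adjunction. Note also that a prime divisor of degree $e$ lies in a member of $|eH|$. For the last part of (4), apply \cite[Theorem 1.3]{Bir22} to $(X,B+\frac12f^*G)$ with $G\in|H_Z|$ general.

\subsection{Extremal curves}
An \textbf{extremal curve} is a curve of minimal degree among those spanning a given extremal ray of $\overline{NE}(X)$. By the cone theorem, a pseudo-effective divisor on a klt Calabi--Yau pair is nef if it is non-negative on all extremal curves.

\begin{defn}
Let $(X,B)$ be a klt Calabi--Yau pair of dimension $d$, and $c>0$. An $\R$-Cartier divisor $D$ is \textbf{$c$-tame} if its numerical class is a limit of classes of divisors $G\ge0$ such that $(X,B+cG)$ is klt.
\end{defn}

If $D$ is $c$-tame, the bound on lengths of extremal rays gives $D\cdot\ell\ge-2d/c$ for every extremal curve $\ell$.

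\begin{lemma}\label{ample}
Let $(X,B)$ and $H$ be as in Theorem \ref{known}(3). If $D$ is pseudo-effective and $\R$-Cartier with $D\cdot H^{d-1}\le b$, then $rH\pm D$ are ample for some $r$ depending only on $d,\epsilon,b$.
\end{lemma}
\begin{proof}
Both $D$ and $bH-D$ are pseudo-effective of bounded degree. By Theorem \ref{known}(3) they are $c$-tame for a fixed $c$. So they become nef after adding $\frac{2d}{c}H$.
\end{proof}

The next lemma is a uniform version of Shokurov's polytope argument.

\begin{lemma}\label{gap}
Fix $d,r\in\N$ and $c>0$, and fix $\alpha\in\R^l_{>0}$ with $\Q$-linearly independent entries. There are $\gamma>0$ and a neighborhood $\Omega\subset\R^l_{>0}$ of $\alpha$ with the following property. Let $P_1,\dots,P_l$ be $c$-tame divisors on a klt Calabi--Yau pair of dimension $d$, with each $rP_j$ Cartier, and put $P=\sum\alpha_jP_j$.
\begin{enumerate}
\item If $\ell$ is an extremal curve and $P\cdot\ell\ne0$, then $|P\cdot\ell|\ge\gamma$.
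\item If $P$ is nef, then $\sum t_jP_j$ is nef for all $t\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $P_j\cdot\ell$ lie in $\frac1r\Z$ and are at least $-2d/c$. So $P\cdot\ell$ lies in a fixed set without accumulation points, which proves (1). If $P\cdot\ell=0$, then every $P_j\cdot\ell$ vanishes. Hence, if $P$ is nef, so is each $P+\frac{\gamma c}{2d}P_j$. The corresponding vectors span a cone in $\R^l$ with $\alpha$ in its interior.
\end{proof}

We also use two facts about pairs that need not be lc.

\begin{thm}[{\cite[Theorems 1.9, 1.10, 1.12]{Fuj21}, \cite{FH23}}]\label{fujino}
Let $W$ be a normal projective variety, and let $\Delta\ge0$ be an $\R$-divisor with $K_W+\Delta$ $\R$-Cartier.
\begin{enumerate}
\item Let $W\to T$ be a morphism such that $-(K_W+\Delta)$ is ample over $T$. Let $F$ be a positive-dimensional component of a fiber, not contained in the non-lc locus. Then $F$ contains a curve $\ell$ with $-(K_W+\Delta)\cdot\ell\le2\dim F$.
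\item Let $W_1$ be the normalization of an lc center, and $H$ an ample $\R$-divisor. There is $\Delta_1\ge0$ with $K_{W_1}+\Delta_1\sim_\R(K_W+\Delta+H)|_{W_1}$ such that $(W_1,\Delta_1)$ is klt over each point at which $(W,\Delta)$ is lc and has no other lc center.
\end{enumerate}
\end{thm}

\subsection{Asymptotic orders of vanishing}
For a big $\R$-Cartier divisor $D$, put $\sigma_v(D)=\inf\{v(G):0\le G\equiv D\}$. For pseudo-effective $D$, let $\sigma_v(D)$ be the limit of $\sigma_v(D+\delta H)$ as $\delta\to0^+$, with $H$ ample; see \cite{Nak04}. The \textbf{positive part} $\bP(D)$ is the b-divisor whose coefficient along $E$ is $\ord_E(D)-\sigma_{\ord_E}(D)$. If it descends to a nef divisor on some resolution, then $\vol(D)=\bP(D)^d$.

Let $V$ be smooth and projective of dimension $d$, let $H$ be very ample, and let $D$ be big with $H-D$ ample. Define $\Cj_m(D)$ as the sum of the multiplier ideals $\Cj(mG)$ over all $0\le G\equiv D$. By Nadel vanishing, $\Cj_m(D)\otimes\Co_V(K_V+(m+d)H)$ is globally generated. The definition of multiplier ideals and the subadditivity theorem give
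\begin{equation}\label{approx}
m\sigma_v(D)-a_V(v)\le v(\Cj_m(D))\le m\sigma_v(D).
\end{equation}
Also $\Cj_m(D)\subset\Cj_m(D+L)$ if $L$ is semiample.

The following lemma combines limits of ideals, as in \cite{dFM09}, with the description of valuations by jets, as in \cite{ELM04}.

\begin{lemma}\label{countable}
Let $V_n$ be smooth projective varieties of dimension $d$, with very ample divisors $H_n$ of bounded degree. Let $D_n$ be big with $H_n-D_n$ ample, and fix $C\in\N$. As $(v_n)$ runs over all sequences of valuations with $a_{V_n}(v_n)\le C$, the number $\lim\sigma_{v_n}(D_n)$ takes only countably many values.
\end{lemma}
\begin{proof}
Let $v=q\ord_E$ satisfy $a_V(v)\le C$, where $E$ lies on a smooth model $V'\to V$. Take an arc $\xi$ on $V'$ that meets $E$ to order $q$ at a very general point. The Jacobian of $V'\to V$ has order $a_V(v)-q<C$ along $\xi$. Let $\zeta$ be the $2C$-jet of the image of $\xi$ in $V$. By Hensel's lemma, every arc on $V$ extending $\zeta$ lifts to an arc with the same $C$-jet as $\xi$. Since $q\le C$, the ideal $\Cj_m(D)$ has order exactly $v(\Cj_m(D))$ along every such arc, for every $m$.

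Embed the $V_n$ in one projective space $\mathbb P$. The $V_n$, and for each $m$ the ideals $\Cj_m(D_n)$, are defined by a bounded number of forms of bounded degree. The sequences of their coefficients generate a countable subfield $k$ of the ultrapower $\mathbb K$ of $\CC$. A sequence $(v_n)$ gives jets $\zeta_n$, hence a $\mathbb K$-point of the scheme of $2C$-jets of $\mathbb P_k$.

The inequality $v_n(\Cj_m(D_n))\ge s$ says that $\zeta_n$ extends to a $(2C+s)$-jet of $V_n$ along which this ideal has order at least $s$. By the theorems of \L o\'s and Chevalley, its validity for almost all $n$ is a constructible condition, defined over $k$, on our $\mathbb K$-point. So all the integers $\lim v_n(\Cj_m(D_n))$ are determined by the underlying point of the jet scheme over $k$. There are only countably many such points. By \eqref{approx}, these integers determine $\lim\sigma_{v_n}(D_n)$.
\end{proof}

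\subsection{Cartier index and valuations}
In this subsection we show that a large Cartier index is detected by many valuations of bounded log discrepancy. For related uses of Cartier indices in the minimal model program, see \cite{HQZ25} and \cite{HW26}. For upper bounds on minimal log discrepancies, see \cite{Lan26}. Our starting point is the following statement, conjectured by Birkar and Shokurov (see \cite{Che24}).

\begin{thm}[\cite{OAI26}]\label{BS}
There is a rational number $\tau=\tau(d,\epsilon)\in(0,1)$ with the following property. Let $(X,B)$ be an $\epsilon$-lc pair of dimension $d>0$, and $x\in X$ a closed point. Then, near $x$, there is an effective Cartier divisor $G$ through $x$ such that $(X,B+\tau G)$ is lc.
\end{thm}

\begin{lemma}\label{pointwise}
Let $X$ be $\epsilon$-lc of dimension $d$, with $\epsilon<1$, and let $B\ge0$ be $\Q$-Cartier. Suppose that $a_{X,B}(E)\ge\epsilon$ for every $E$ centered at the closed point $x$. Then $a_{X,B}(v)\ge\tau(d,\epsilon)\,v(\fm_x)$ for every $v$ centered at $x$.
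\end{lemma}
\begin{proof}
Fix $v$, and write $qB=\mathrm{div}(g)$ near $x$, with $1/q\le1-\epsilon$. Let $G$ be the divisor of a general element of $(g)+\fm_x^s$, where $s>v(g)$. This ideal contains $g$ and is trivial away from $x$, so $(X,\frac1qG)$ is $\epsilon$-lc. Since $v(\frac1qG)\ge v(B)$, the claim follows from Theorem \ref{BS}.
\end{proof}

\begin{lemma}\label{lcplace}
Given $d,n,\epsilon$, there is $C\in\N$ with the following property. Let $X$ be $\epsilon$-lc of dimension $d$. Let $(X,B)$ be lc, with $n(K_X+B)$ Cartier, and let the closed point $x$ be an lc center.
\begin{enumerate}
\item Some lc place $E$ centered at $x$ satisfies $a_X(E)\le C$.
\item Let $D$ be a $\Q$-Cartier integral divisor such that $\ord_E(D)\in\Z$ for every lc place $E$ centered at $x$. Then the Cartier index of $D$ at $x$ is at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\epsilon<1/n$.

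(1) Put $\tau=\tau(d,\epsilon)$. By the ACC for lc thresholds \cite{HMX14}, there is $\eta\in\Q\cap(0,1)$, depending only on $d,n,\tau$, with the following property: if $G\ge0$ is Cartier and $(X,(1-\eta)B+\tau G)$ is lc at $x$, then so is $(X,B+\tau G)$. The latter pair is not lc if $G$ passes through $x$. Taking $G$ general through $x$, we see that the conclusion of Lemma \ref{pointwise} fails for $(1-\eta)B$. So some $E$ centered at $x$ satisfies
$$a_{X,B}(E)+\eta\ord_E(B)<\epsilon .$$
Hence $a_{X,B}(E)=0$ and $a_X(E)=\ord_E(B)<1/\eta$.

(2) Let $r$ be the index, and let $(\tilde X,\tilde x)\to(X,x)$ be the index one cover of $D$. Consider
$$X'=\mathrm{Spec}_X\bigoplus_{j\ge0}\Co_X(jD)t^j=(\tilde X\times\mathbb A^1_z)/\mu_r .$$
Let $x'$ be the image of $(\tilde x,0)$, and $B'$ the pullback of $B$. Given a valuation $v'$ centered on $X'$, let $v$ be its restriction to $\CC(X)$, and put $w=v'(z^r)/r=v'(t)-v(D)\ge0$. If $v$ is trivial, then $a_{X'}(v')\ge1$. Otherwise we compute with $dz=z\,dt/t$ on the product of a log resolution of $X$ and the $t$-line, and get
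$$a_{X'}(v')\ge a_X(v)+w,$$
with equality if $v'$ is monomial in $t$. In particular, $X'$ is $\epsilon$-lc.

Suppose that $v'$ is centered at $x'$, so that $v$ is centered at $x$ and $w>0$. Either $a_{X,B}(v)\ge1/n$, or $v(D)\in\Z$ and hence $w\ge1$. In both cases $a_{X',B'}(v')\ge\epsilon$, so Lemma \ref{pointwise} applies to $(X',B')$ at $x'$.

Now let $v$ be a multiple of an lc place centered at $x$, so large that an extension of it to $\tilde X$ is at least $r$ on $\fm_{\tilde x}$. Let $v'$ be its monomial extension with $w=1$. Then $a_{X',B'}(v')=1$. Moreover $v'(\fm_{x'})\ge r$, because $\fm_{x'}\subset(\fm_{\tilde x},z^r)$. Thus $r\le1/\tau(d+1,\epsilon)$.
\end{proof}

We will use the following fact twice; see \cite[Proposition 34]{dFKX17}.
\begin{itemize}
\item[($*$)] Let $S_1,\dots,S_d$ be distinct $\Q$-Cartier prime divisors through a closed point of a $d$-fold $X$, with $(X,\sum S_i)$ lc. Then, analytically at that point, $X=\CC^d/G$ for a finite diagonal group $G$ acting freely in codimension one, and the $S_i$ are the images of the coordinate hyperplanes.
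\end{itemize}

\begin{lemma}\label{link}
Let the closed point $x$ be an lc center of an lc pair $(X,B)$. Let $\pi:(Y,B_Y)\to(X,B)$ be a projective crepant birational morphism that extracts only lc places. Let $D$ be a $\Q$-Cartier integral divisor on $X$. Suppose that $\pi^*D$ is Cartier at some point of a minimal lc center $V\subset\pi^{-1}(x)$ of $(Y,B_Y)$. Then $\ord_E(D)\in\Z$ for every lc place $E$ centered at $x$.
\end{lemma}
\begin{proof}
Let $(\hat X,\hat B)$ be a $\Q$-factorial dlt modification of $(Y,B_Y)$, and $\hat D$ the pullback of $D$. The fractional part of $\hat D$ is supported on $\lfloor\hat B\rfloor$. Call an lc center of $(\hat X,\hat B)$ \emph{good} if $\hat D$ is integral at its generic point. As $\hat X$ is smooth there, $\hat D$ is then Cartier there. A minimal lc center lying over $V$ dominates $V$, so it is good. It suffices to show that all minimal lc centers over $x$ are good.

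These centers are $\mathbb P^1$-linked \cite[Theorem 4.40]{Kol13}. So consider two of them, $Z_1$ and $Z_2$, which are disjoint divisors in an lc center $W$ over $x$, and assume that $Z_1$ is good. As in the proof of \cite[Proposition 4.37]{Kol13}, an MMP on a $\Q$-factorialization of $W$ ends with a $\mathbb P^1$-fibration that has $Z_1$ and $Z_2$ as sections. A general fiber gives a curve $\ell$ in the smooth locus of $W$. It meets the support of the different only at one general point of each $Z_i$, and does so transversally.

At these two points, $(\hat X,\hat B)$ is simple normal crossing. Let $p$ be any other point of $\ell$. The only components of $\hat B$ through $p$ are those containing $W$. Add $\dim W$ general hypersurfaces through $p$. The pair stays lc by inversion of adjunction, so ($*$) applies. The hypersurfaces are Cartier, so $G$ fixes the preimage of $W$ pointwise. But $\hat X$ is smooth at the general point of $W$, so $G$ is trivial.

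Thus $\hat X$ is smooth along $\ell$. Among the components of $\hat D$ that meet $\ell$, only the one cutting out $Z_2$ on $W$ can have a non-integral coefficient, and it has degree one on $\ell$. Since $\hat D\cdot\ell=0$, that coefficient is an integer. So $Z_2$ is good.
\end{proof}

\begin{thm}\label{local}
Given $d,\epsilon$, there are $C,M,N\in\N$ with the following property. Let $X$ be $\Q$-factorial and $\epsilon$-lc of dimension $d$. Let $x\in X$ be a closed point, and $D_1,\dots,D_l$ integral divisors. Then there is a finite subgroup $\Gamma\subset(\Q/\Z)^l$ such that
\begin{enumerate}
\item every element of $\Gamma$ is the class of $(Nv(D_1),\dots,Nv(D_l))$ for some valuation $v$ with $a_X(v)\le C$, and
\item $M|\Gamma|D_j$ is Cartier at $x$ for every $j$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $d\ge2$. For $k=0,\dots,d$ we construct a birational morphism of germs $\pi_k:(X_k,x_k)\to(X,x)$, and integers $C_k,M_k,N_k$ depending only on $d,\epsilon$, such that
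\begin{itemize}
\item[(a)] $X_k$ is $\Q$-factorial, and there are distinct prime divisors $S_1,\dots,S_k$ through $x_k$ with $(X_k,\sum S_i)$ lc;
\item[(b)] $a_X\le C_ka_{X_k}$ on valuations centered on $X_k$;
\item[(c)] each $N_k\pi_k^*D_j$ is integral;
\item[(d)] if $m\pi_k^*D_j$ is Cartier at $x_k$, then $mM_kD_j$ is Cartier at $x$.
\end{itemize}
Start with $X_0=X$. Suppose that $(Y,y)=(X_k,x_k)$ is given, with $k<d$, and put $S=\sum S_i$. By (b), $Y$ is $\epsilon/C_k$-lc.

Choose $\Theta\ge0$ such that $(Y,S+\Theta)$ is lc and has an lc place $F$ centered at $y$. Extract $F$ by an extremal contraction $Y''\to Y$ \cite{BCHM10}. Then $Y''$ is of Fano type over $Y$, and $-(K_{Y''}+S''+F)$ is nef over $Y$, where $S''$ is the strict transform of $S$. By \cite[Theorem 1.8]{Bir19}, $K_{Y''}+S''+F$ has a monotonic $n$-complement over $y$, with $n$ depending only on $d$. Its pushforward is an lc pair $(Y,B)$ such that $B\ge S$, $n(K_Y+B)$ is Cartier, and $y$ is an lc center.

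Take successive index one covers to make all $N_k\pi_k^*D_j$ Cartier, and apply Lemma \ref{lcplace}(1) on the resulting cover. The divisor obtained restricts to $e\ord_E$, where $E$ is an lc place of $(Y,B)$ centered at $y$ and $e\,a_Y(E)$ is bounded. So $e$ and $a_Y(E)$ are both bounded, and $e\ord_E(N_k\pi_k^*D_j)\in\Z$.

Let $X_{k+1}\to Y$ be the $\Q$-factorial extraction of $E$; its exceptional locus is $E$. Then (c) holds. The pair $(X_{k+1},E)$ is lc, so $v(E)\le a_{X_{k+1}}(v)$. Hence (b) follows from
$$a_Y(v)=a_{X_{k+1}}(v)+(a_Y(E)-1)v(E).$$

Since $k<d$, some curve through $y$ lies in all the $S_i$. Its strict transform meets $E$. So $E$ and the strict transforms of the $S_i$ have a non-empty intersection. This intersection is a union of lc centers of the crepant pullback of $(Y,B)$. Choose $x_{k+1}$ on a minimal lc center inside it. Then (a) holds. Finally, (d) follows from Lemma \ref{link} and Lemma \ref{lcplace}(2), applied to $mN_k\pi_k^*D_j$. This completes the construction.

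By ($*$), $X_d=\CC^d/G$ at $x_d$. Put $N=N_d$. The pullback of $ND_j$ to $\CC^d$ is the divisor of a semi-invariant function, with character $\chi_j:G\to\Q/\Z$. Let $\Gamma$ be the image of $(\chi_1,\dots,\chi_l)$. Then $|\Gamma|N\pi_d^*D_j$ is Cartier at $x_d$, so (2) follows from (d).

Write the eigenvalues of $g\in G$ as $\exp(2\pi\sqrt{-1}\,u_i)$, with $0<u_i\le1$. The monomial valuation $v$ with weights $u_i$ takes integer values on $\CC(X_d)$. It satisfies $a_{X_d}(v)=\sum u_i\le d$ and $Nv(D_j)\equiv\chi_j(g)$ modulo $\Z$. So (1) follows from (b).
\end{proof}

\section{Proof of main results}
For rationally connected $X$, Theorem \ref{main1} is tied to boundedness. Birkar \cite[Theorem 1.6]{Bir23b} proved that these varieties are bounded in codimension one. This does not control Cartier indices on the ample models of arbitrary divisors. Xu \cite[Theorem 1.4]{Xu26} proved boundedness when the index of $K_X+B$ is fixed, assuming that good minimal models exist.

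One cannot reduce to a fixed index by changing $B$. Indeed, a general Halphen surface of index $m\ge2$ underlies a $\frac12$-lc Calabi--Yau pair, but has no klt $n$-complement with $n<m$. We therefore work directly with positive parts. The main point is a contrast. By Theorem \ref{local}, an unbounded Cartier index gives a continuum of limiting orders of vanishing, whereas Lemma \ref{countable} allows only countably many.

We first need an openness property of nefness.

\begin{lemma}\label{open}
Consider a sequence of $\epsilon$-lc Calabi--Yau pairs $(Y,B)$ of dimension $d$, with very ample divisors $H$ of bounded degree. Let $P_1,\dots,P_l$ be pseudo-effective $\Q$-Cartier integral divisors of bounded degree. Put $P=\sum\alpha_jP_j$, where $\alpha$ is fixed as in Lemma \ref{gap}. Suppose that, for each $\delta>0$, $P+\delta H$ is nef for almost all $n$. Then $P$ is nef for almost all $n$.
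\end{lemma}
\begin{proof}
We claim that if $W\subset Y$ are subvarieties of bounded degree, then $P|_W$ is pseudo-effective for almost all $n$. By Lemma \ref{ample} and Theorem \ref{known}(1), the divisors $r(rH+P_j)$ are very ample for a fixed $r$. Together with $H$, they embed the $W$ with bounded degree in a fixed product of projective spaces, and $P$ is the restriction of a fixed class. Let $S$ be the smallest closed subset of the Hilbert scheme that contains almost all the $W$. It is irreducible. For each $\delta>0$, the class $P+\delta H$ is ample on some fiber over $S$, hence on the generic fiber. By semicontinuity it is big on every integral fiber. This proves the claim.

Suppose that $P$ is not nef for almost all $n$. Let $Y\to T$ be the contraction of a $P$-negative extremal ray. By Theorem \ref{known} and Lemma \ref{gap}, we have $P\cdot\ell\le-\gamma$ for every contracted curve $\ell$, with $\gamma>0$ fixed. Consider sequences of the following data:
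\begin{itemize}
\item a finite morphism $g:W\to Y$ from a normal variety, with $(g^*H)^{\dim W}$ bounded;
\item a positive-dimensional component $F$ of a fiber of $W\to T$;
\item an $\R$-divisor $\Delta\ge0$ such that $(W,\Delta)$ is klt at the generic point of $F$, $-(K_W+\Delta)$ is nef over $T$, and $b\,g^*H-(K_W+\Delta)$ is ample for a fixed $b$.
\end{itemize}
The pairs $(Y,B)$ give one such sequence. Choose one, defined for almost all $n$, with $\dim W$ minimal.

By the claim, $g^*P$ is pseudo-effective. Choose $0\le G\sim_\R g^*(P+\delta H)$, where $\delta\in(0,1)$ may depend on $n$. The contracted curves span a single ray on $Y$, so we can take $\delta$ so small that $G\cdot\ell\le-\gamma/2$ for all curves contracted by $W\to T$. In particular, $F\subset\mathrm{Supp}\,G$. Let $t>0$ be the lc threshold of $G$ with respect to $(W,\Delta)$ at the generic point of $F$. Theorem \ref{fujino}(1) gives $t\le4d/\gamma$.

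By the usual tie-breaking, we find $\Delta'\ge0$ with $K_W+\Delta'$ numerically arbitrarily close to $K_W+\Delta+tG$, such that at the generic point of $F$ the pair $(W,\Delta')$ is lc and has exactly one lc center $W'\subsetneq W$. So $W'$ is a component of the zero locus of $\Cj(W,\Delta')$. By Nadel vanishing, this ideal is globally generated after twisting by a bounded multiple of $g^*H$. Hence $W'$ has bounded degree, by B\'ezout's theorem.

The divisor $-(K_W+\Delta')$ is ample over $T$. So Theorem \ref{fujino}(2), with a small ample divisor, makes the normalization of $W'$ into data of the above kind. This contradicts the minimality of $\dim W$.
\end{proof}

\begin{defn}
Let $\mathscr D(d,\epsilon,b,k)$ be the set of tuples $(X,B,H,D_1,\dots,D_k)$ in which
\begin{itemize}
\item $(X,B)$ is a $\Q$-factorial $\epsilon$-lc Calabi--Yau pair of dimension $d$,
\item $H$ is very ample with $H^d\le b$, and
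\item the $D_i$ are pseudo-effective integral divisors with $D_i\cdot H^{d-1}\le b$.
\end{itemize}
Put $\Pi=\R^k_{\ge0}$. For $t\in\Pi$, write $D(t)=\sum t_iD_i$ and $\bP(t)=\bP(D(t))$. A rational polyhedral cone $\Sigma\subset\Pi$ is an \textbf{$r$-chamber} of the tuple if $\bP$ is linear on $\Sigma$ and, for each $t\in\Sigma\cap\Z^k$, $r\bP(t)$ descends to a nef Cartier divisor on a resolution of $X$. It is a \textbf{chamber} of a sequence of tuples if, for some fixed $r$, it is an $r$-chamber of almost all of them.
\end{defn}

\begin{prop}\label{conic}
Consider a sequence in $\mathscr D(d,\epsilon,b,k)$ in which the $D_i$ are Cartier and $D_k=H$. For each $p\in\Pi\setminus\{0\}$ there are a chamber $\Sigma_p\ni p$ and a neighborhood $U$ of $p$ in $\Pi$ such that, for almost all $n$,
$$\bP(t+q)=\bP(t)+\bP(q)\quad\text{for all }t\in U,\ q\in\Sigma_p .$$
\end{prop}
\begin{proof}
The smallest rational subspace containing $p$ has a basis $p_1,\dots,p_l\in\Pi\cap\Z^k$ such that $p=\sum\alpha_jp_j$ with all $\alpha_j>0$. The $\alpha_j$ are $\Q$-linearly independent. Put $P_j=D(p_j)$ and $P=D(p)$.

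Since the $X$ are bounded, they have log resolutions $\mu:V\to X$ with very ample divisors $H_V$ of bounded degree, such that $H_V-K_V$ is very ample and $H_V-\mu^*(P+H)$ is ample. As $X$ is $\epsilon$-lc, we have $\epsilon a_V\le a_X$. Applying Theorem \ref{known}(3) to $B$, we get
\begin{equation}\label{compare}
a_V\le C_0a_B
\end{equation}
for a fixed $C_0$.

Let $0<\delta\le1$, and let $X\dashrightarrow Y$ be a $\Q$-factorial minimal model of $P+\delta H$. For a divisor $G$ on $X$, put $e_v(G)=v(G)-v(G_Y)$. This is a linear function of the numerical class of $G$. For pseudo-effective $G$ we have
\begin{equation}\label{e}
e_v(G)\le\sigma_v(G),\qquad e_v(H)\le0,\qquad e_v(P+\delta H)=\sigma_v(P+\delta H)\ge0 .
\end{equation}
Every effective $G'\sim_\R(P+\delta H)_Y$ is the pushforward of an effective $G\sim_\R P+\delta H$, and $v(G')\le v(G)$. So Theorem \ref{known}(3) gives a fixed $c>0$ such that
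\begin{equation}\label{klt}
(Y,B_Y+cG')\text{ is klt for all }0\le G'\sim_\R(P+\delta H)_Y .
\end{equation}
In particular, $P_{j,Y}$ is $c\alpha_j$-tame and $H_Y$ is $c\delta$-tame. Finally, define
$$\omega(\delta)=\sup_v\frac{\sigma_v(P+\frac\delta4H)-\sigma_v(P+\delta H)}{a_B(v)} .$$

\smallskip
\noindent\emph{Step 1. There are $\kappa>0$ and $r\in\N$, independent of $n,\delta,Y$, such that each $rP_{j,Y}$ is Cartier whenever $\omega(\delta)\le\kappa$.}

Otherwise there is a sequence of triples $(X,\delta,Y)$ along which $\omega(\delta)\to0$, while the Cartier index of some $P_{j,Y}$ at some point tends to infinity. In this step we take limits along that sequence. Apply Theorem \ref{local} at these points. We obtain constants $C,N$ and groups $\Gamma$ with $|\Gamma|\to\infty$. The limits of elements of the groups $\Gamma$ form an infinite closed subgroup of $(\R/\Z)^l$. It contains the image of a line $\R u$, with $0\ne u\in\Z^l$.

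Fix $s\in\R$. The $P_j$ are Cartier on $X$, so $e_v(P_j)\equiv-v(P_{j,Y})$ modulo $\Z$. Hence there is a sequence of valuations $v$, with $a_B(v)\le a_Y(v)\le C$, such that $(Ne_v(P_j))_j$ has limit $su$ modulo $\Z^l$. The numbers $e_v(P_j)$ are bounded above, by \eqref{e} and Theorem \ref{known}(3). They are also bounded below, since $\sum\alpha_je_v(P_j)\ge0$. So $\lim(Ne_v(P_j))_j=su+z$ for some $z\in\Z^l$.

By \eqref{e}, we have
$$0\le-\tfrac34\delta e_v(H)=e_v(P+\tfrac\delta4H)-e_v(P+\delta H)\le C\omega(\delta)\to0 .$$
Therefore
$$N\lim\sigma_v(P+\delta H)=N\lim e_v(P)=s\langle\alpha,u\rangle+\langle\alpha,z\rangle .$$
By \eqref{compare} and Lemma \ref{countable}, the left side lies in a countable set independent of $s$. But $\langle\alpha,u\rangle\ne0$ and $s$ is arbitrary, a contradiction.

\smallskip
\noindent\emph{Step 2. After decreasing $\kappa$, if $\omega(\delta)\le\kappa$ then $Y$ is also a minimal model of $P+\frac\delta2H$.}

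Since $e_v(H)\le0$, we only need to check nefness. Suppose that $(P+\frac\delta2H)_Y\cdot\ell<0$ for an extremal curve $\ell$. As $(P+\delta H)_Y$ is nef, we have $P_Y\cdot\ell<0$. By Step 1 and Lemma \ref{gap}, $P_Y\cdot\ell\le-\gamma$ for a fixed $\gamma>0$. So $G=P+\frac\delta4H$ satisfies
$$G_Y\cdot\ell<\tfrac12P_Y\cdot\ell\le-\gamma/2 .$$
On the other hand, \eqref{e} gives
$$\sigma_v(G_Y)\le\sigma_v(G)-e_v(G)\le\sigma_v(G)-\sigma_v(P+\delta H)\le\kappa a_B(v)$$
for all $v$. Recall that the lc threshold of a graded sequence of ideals $\mathfrak a_\bullet$ is $\inf_va_B(v)/v(\mathfrak a_\bullet)$; see \cite{BJ20}. Apply this to the base ideals of the $\Q$-divisors obtained from $G_Y$ by adding small ample divisors. It shows that $G_Y$ is $\frac1{2\kappa}$-tame, so $G_Y\cdot\ell\ge-4d\kappa$. This is impossible if $\kappa<\gamma/8d$.

\smallskip
\noindent\emph{Step 3. We choose one model $Y$ for each $n$.}

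Fix $m\ge C_0/\kappa$. The ideals $\Cj_m(\mu^*(P+2^{-i}H))$ decrease with $i$. They are globally generated after twisting by a fixed multiple of $H_V$, so the number of strict inclusions among them is bounded. Hence there is $i_0$ such that, for each $i\ge i_0$, the $i$-th and $(i+1)$-st ideals agree for almost all $n$. By \eqref{approx} and \eqref{compare}, for each $i\ge i_0$ we have $\omega(2^{-i})\le\kappa$ for almost all $n$.

From now on, $\delta_0=2^{-i_0}$ and $Y$ is a minimal model of $P+\delta_0H$. By Step 2 and induction, for each $\delta\in(0,\delta_0]$ the divisor $(P+\delta H)_Y$ is nef for almost all $n$. By \eqref{klt} and Theorem \ref{known}(2) with $A=H_Y$, all integral divisors on $Y$ have bounded Cartier index.

\smallskip
\noindent\emph{Step 4. The divisor $P_Y$ is nef for almost all $n$.}

Fix $\delta\in(0,\delta_0)$ such that $\alpha_1,\dots,\alpha_l,\delta$ are $\Q$-linearly independent, and apply Lemma \ref{gap}(2) to $(P+\delta H)_Y$. We find fixed positive integers $m_0,\dots,m_l$ such that $L=m_0H_Y+\sum m_jP_{j,Y}$ is nef and big, and stays nef when the coefficients are slightly changed. So $H_Y$ and the $P_{j,Y}$ are numerically trivial over the ample model $\bar Y$ of $L$. They descend to $\bar Y$ by the base point free theorem.

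The volume of $L$ is bounded, because $L$ is dominated by a fixed multiple of $(P+\delta_0H)_Y$. By Theorem \ref{known}(1), a fixed multiple of $L$ is very ample on $\bar Y$. The images of $H$ and of the $P_j$ have bounded degree with respect to it. By Lemma \ref{ample} and Step 3, for each $\eta>0$ the divisor $P_Y+\eta L$ is nef for almost all $n$. Now apply Lemma \ref{open} on $\bar Y$.

\smallskip
\noindent\emph{Step 5. We construct $\Sigma_p$ and $U$.}

By Lemma \ref{ample}, $p$ has a convex open neighborhood $U_0$ in $\Pi$ such that $P+\delta_0H-D(t)$ is ample for all $t\in U_0$ and all $n$. Let $t\in\R_{>0}U_0$. Every divisor $E$ contracted by $X\dashrightarrow Y$ satisfies $\sigma_{\ord_E}(D(t))>0$, because this holds for $P+\delta_0H$. We claim that
\begin{equation}\label{same}
\bP(t)=\bP(D(t)_Y)\quad\text{if $D(t)$ is big.}
\end{equation}
Indeed, let $G\sim_\R D(t)$ have $G_Y\ge0$. If $G$ were not effective, then some convex combination of $G$ and an effective member of its class would be effective, with coefficient zero along one of the divisors $E$. This is impossible. So the effective members of the two classes correspond to each other, and \eqref{same} follows.

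By Step 4 and Lemma \ref{gap}(2), we can write $p=\sum\beta_jq_j$, with $\beta_j>0$ and fixed integral vectors $q_j\in\R_{>0}U_0$, such that the divisors $Q_j=D(q_j)_Y$ are nef and Cartier. Let $\Sigma_p$ be the cone spanned by the $q_j$. For $q\in\Sigma_p\setminus\{0\}$, apply \eqref{same} to $D(q)+\eta H$ and let $\eta\to0$. We see that $\bP(q)$ descends to the nef divisor $D(q)_Y$. So $\Sigma_p$ is a chamber.

Let $g\in\Pi$, with $|g|\le1$ and $D(g)$ big. By Lemma \ref{ample} and \eqref{klt}, there is $0\le G\sim_\R D(g)_Y$ such that $(Y,B_Y+c'G)$ is klt, where $c'>0$ is fixed. Put $s_0=3d/c'$, and run an MMP with scaling for $G+s_0\sum Q_j$. By the bound on lengths of extremal rays, each step is trivial for every $Q_j$. So the $Q_j$ stay nef and Cartier, and the pair stays klt. The resulting model is therefore a minimal model of $G+\sum s_jQ_j$ for all $s_j\ge s_0$, and
\begin{equation}\label{add}
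\bP\Big(G+\sum s_jQ_j\Big)=\bP\Big(G+s_0\sum Q_j\Big)+\sum(s_j-s_0)\bP(Q_j).
\end{equation}

Choose $\eta>0$ such that $\lambda=2\eta|p|$ satisfies $(1-\eta)\beta_j\ge\lambda s_0$ for all $j$. Let $U\subset U_0$ be a small open neighborhood of $p$ in $\Pi$. Then every $t\in U$ can be written as $t=\lambda g+(1-\eta)p$, with $g\in\Pi$ and $|g|\le1$. If $D(g)$ is big, then \eqref{same} and \eqref{add} give the required identity. In general, add a small multiple of $D_k=H$ and pass to the limit.
\end{proof}

\begin{thm}\label{fan}
Given $d,\epsilon,b,k$, there are $r\in\N$ and a finite rational simplicial fan with support $\Pi$, whose cones are $r$-chambers of every tuple in $\mathscr D(d,\epsilon,b,k)$.
\end{thm}
\begin{proof}
By Theorem \ref{known}(1), we may assume that the $D_i$ are Cartier. After increasing $k$, we may assume that $D_k=H$. Fix a sequence of such tuples. We show, by induction on $\dim Q$, that every polytope $Q\subset\Pi\setminus\{0\}$ is covered by finitely many chambers.

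By compactness, it is enough to cover a neighborhood in $Q$ of a given point $p$. Take $\Sigma_p$ and $U$ from Proposition \ref{conic}. If $\dim Q=0$, then $\Sigma_p$ suffices. Otherwise, choose a rational polytope $R\subset U$ which is a neighborhood of $p$ in $\Pi$. By induction, the proper faces of $Q\cap R$ are covered by finitely many chambers $\Sigma$. We may intersect these with $\R_{\ge0}R$. Then each $\Sigma+\Sigma_p$ is a chamber, by Proposition \ref{conic}. These cones cover $Q\cap R$, since each of its points lies on a segment from $p$ to a proper face.

So for every sequence, $\Pi$ is covered by finitely many chambers. There are only countably many pairs consisting of an integer $r$ and a finite cover of $\Pi$ by rational polyhedral cones; enumerate them. Say that such a pair \emph{fits} a tuple if all its cones are $r$-chambers of the tuple. Suppose that, for every $n$, there were a tuple fitted by none of the first $n$ pairs. These tuples would form a sequence contradicting what we just proved. Hence finitely many pairs suffice to fit all tuples. Take a common multiple of their integers and a common simplicial refinement of their covers.
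\end{proof}

Next we treat rationally connected varieties. The passage to a Fano type fibration follows \cite{Bir23b} and \cite[Theorem 3.3]{Jia25}. Theorem \ref{fan} lets us carry it out with no bound on the volume of the divisor.

\begin{thm}\label{rc}
Given $d,\epsilon$, there is $b\in\N$ with the following property. Let $(X,B)$ be a rationally connected $\epsilon$-lc Calabi--Yau pair of dimension $d$, and $A$ an ample $\Q$-divisor. Then
$$A\sim_\Q a_1L_1+\dots+a_kL_k,\qquad k\le b,\quad a_i\in\Q_{>0},$$
where the $L_i$ are nef Cartier divisors whose sum is very ample of degree at most $b$. In particular, the Cartier indices of all $\Q$-Cartier integral divisors on $X$ are bounded in terms of $d$ and $\epsilon$.
\end{thm}
\begin{proof}
We use induction on $d$. Here ``bounded'' means in terms of $d$ and $\epsilon$. Let $X_1\to X$ be a $\Q$-factorial terminal model of $(X,B)$, and $A_1$ the pullback of $A$. As $X_1$ is terminal and uniruled, $K_{X_1}$ is not pseudo-effective. Let $t>0$ be the smallest number such that $K_{X_1}+tA_1$ is pseudo-effective. By \cite{BCHM10}, $t$ is rational and $K_{X_1}+tA_1$ has a good minimal model $W$. So there is a contraction $h:W\to Z$, with $\dim Z<d$, such that
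$$K_W+tA_W\sim_\Q h^*A_Z$$
for an ample $\Q$-divisor $A_Z$.

The variety $Z$ is rationally connected, and $-K_W$ is big over $Z$. By Theorem \ref{known}(4) and induction, we can write $A_Z\sim_\Q\sum c_iM_i$ as in the statement. If $Z$ is a point, this sum is empty.

Let $g:X'\to W$ be a $\Q$-factorial extraction of the divisors contracted by $X_1\dashrightarrow W$, and let $A'$ be the strict transform of $A_1$. Then $X'$ and $X_1$ are isomorphic in codimension one, and
\begin{equation}\label{decomp}
tA'\sim_\Q-K_{X'}+\sum c_ig^*h^*M_i+E,
\end{equation}
where $E\ge0$ is $g$-exceptional.

Apply Theorem \ref{known}(4) to $h$ and then to $g$, and use Lemma \ref{ample}. We obtain very ample divisors $H_W$ on $W$ and $H'$ on $X'$, both of bounded degree, such that $g^*H_W$ and the $g^*h^*M_i$ have bounded $H'$-degree. The divisor $-K_{X'}$ is pseudo-effective of bounded degree. Compose $g$ with a finite projection $W\to\mathbb P^d$ given by sections of $H_W$. The ramification divisor of the composite lies in $|K_{X'}+(d+1)g^*H_W|$ and contains every component of $E$. So the number of these components and their degrees are bounded.

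Hence Theorem \ref{fan} applies to $-K_{X'}$, the $g^*h^*M_i$ and the components of $E$. By \eqref{decomp}, $A'\sim_\Q\sum a_iG_i$, where $a_i>0$ and the $G_i$ correspond to the primitive generators of one cone of the fan. There are boundedly many $G_i$, and they have bounded degree.

Take a resolution $V\to X$ on which each $r\bP(G_i)$ descends to a nef Cartier divisor. The b-divisor $\bP(A')$ descends to $A$, so $\sum a_i\bP(G_i)_V$ is $\Q$-linearly equivalent to the pullback of $A$. Thus each $r\bP(G_i)_V$ is numerically trivial over $X$. Since $(X,B)$ is klt, it is the pullback of a nef Cartier divisor $L_i$ on $X$. (Run an MMP from $V$ to a small $\Q$-factorialization of $X$, and apply the base point free theorem to each step and to the final morphism.)

We get $A\sim_\Q\sum\frac{a_i}{r}L_i$. So $\sum L_i$ is ample, and its volume $\vol(\sum G_i)$ is bounded. By Theorem \ref{known}(1), we can multiply the $L_i$ by a bounded integer to make their sum very ample. The same theorem gives the last assertion.
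\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We use induction on $d$. We may replace $(X,B)$ by a $\Q$-factorial terminal model, and $A$ by its strict transform plus a large multiple of the exceptional divisors. This does not change the volume. If $A$ is not big, then any $D$ will do, and $Y$ is obtained by treating an ample divisor instead. So we assume that $A$ is big.

\smallskip
\noindent\emph{Step 1. We construct a fibration $X\to Z$.}

By \cite[Theorem 1.2]{MW21}, a klt Calabi--Yau pair has a finite quasi-\'etale cover of the form $(F,B_F)\times T$, where $F$ is rationally connected and $T$ is canonical with $K_T\sim_\Q0$. Choose such a cover of $(X,B)$ with $\dim T$ maximal. If $F$ is a point, then $B=0$, and we take $Y=X$ and $D=A$. So assume that $\dim F>0$.

Let $X'\to X$ be the Galois closure, with group $G$, and let $f':X'\to T'$ be the Stein factorization of $X'\to T$. The fundamental group of the smooth locus of $F\times T$ is a product. So $X'$ is dominated by $F''\times T''$, where $F''\to F$ and $T''\to T$ are quasi-\'etale. Applying \cite{MW21} to $F''$, the maximality of $\dim T$ shows that $F''$ is rationally connected.

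Thus $f'$ has rationally connected general fibers and a non-uniruled base, so $G$ permutes its general fibers. As $f'$ is equidimensional, the rigidity lemma shows that $G$ acts regularly on $T'$. Let $G_0$ be the kernel of this action, and put $Z=T'/G$. We obtain a morphism $X\to Z$, whose general fiber $(X_z,B|_{X_z})$ is a rationally connected $\epsilon$-lc Calabi--Yau pair. By \cite{GHS03}, resolutions of $X$ and $Z$ have birational maximal rationally connected quotients.

With its branch divisor, $Z$ is a klt Calabi--Yau pair with standard coefficients. By \cite[Theorem 1.5]{HMX14} and \cite[Lemma 2.48]{Bir19}, this pair is $\epsilon_0$-lc and the ramification indices of $T'\to Z$ divide $e$, where $\epsilon_0>0$ and $e\in\N$ depend only on $d$.

\smallskip
\noindent\emph{Step 2. We descend the part of $A$ that comes from the base.}

A resolution of $F''$ has irregularity zero. So the pullback of $A$ to $F''\times T''$ is linearly equivalent to $\mathrm{pr}_1^*A_F+\mathrm{pr}_2^*A_T$, for integral divisors $A_F$ and $A_T$.

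By Theorem \ref{rc}, there is $r=r(d,\epsilon)$ such that $rA|_{X_z}$ becomes Cartier on its ample model. By Kawamata--Viehweg vanishing on that model, there is a polynomial $\chi$ of degree at most $d$ such that
$$h^0(X_z,mrA|_{X_z})=\chi(m)\ \text{ for all }m\ge1,\qquad\chi(0)=1 .$$

Let $A'$ be the pullback of $A$ to $X'$, and put $\mathcal E_m=(f'_*\Co_{X'}(mrA'))^{G_0}$. This is a $G/G_0$-equivariant sheaf of rank $\chi(m)$. Remove from $T'$ an invariant subset of codimension at least two, so that $T'$ is smooth, $\mathcal E_m$ is locally free and $T''\to T'$ is \'etale. By flat base change and the trace map, the pullback of $\mathcal E_m$ to $T''$ is a direct summand of $H^0(F'',mrA_F)\otimes\Co_{T''}(mrA_T)$. The endomorphisms of the latter sheaf are constant matrices. So this pullback is isomorphic to $\Co_{T''}(mrA_T)^{\oplus\chi(m)}$.

By Hilbert's Theorem 90, $\det\mathcal E_m$ has a non-zero invariant rational section. Its divisor, multiplied by $e$, comes from an integral divisor on $Z$. So for every $m\ge1$, the divisor $er\,m\chi(m)A_T$ is linearly equivalent to the pullback of an integral divisor on $Z$.

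Let $g$ be the greatest common divisor of the numbers $m\chi(m)$. The polynomial $m\chi(m)/g$ is integer-valued of degree at most $d+1$, so its coefficients lie in $\frac1{(d+1)!}\Z$. Its linear coefficient is $1/g$, so $g$ divides $(d+1)!$. Therefore, with $N_1=er(d+1)!$, the divisor $N_1A_T$ is linearly equivalent to the pullback of an integral divisor $D_Z$ on $Z$.

\smallskip
\noindent\emph{Step 3. We compare volumes.}

Put $s=\dim Z<d$. The degree of $F''\times T''\to X$ is the product of the degrees of $F''\to X_z$ and $T''\to Z$. Hence
$$\vol(A)=\binom ds\vol(A|_{X_z})\,\frac{\vol(D_Z)}{N_1^{s}} .$$
Here $r^{d-s}\vol(A|_{X_z})$ is an integer. Applying the induction hypothesis to $Z$ and $D_Z$ proves the first assertion.

If $\dim Y\le1$, then $\vol(D)\in\Z$. If $\dim Y=2$, then $Y$ is a smooth surface with $K_Y\equiv0$ and Picard number at most $20$. The ample model of $D$ then has Du Val singularities of rank at most $19$. So $20!\,D$ is Cartier on it, and $20!\vol(D)\in\Z$. Multiplying $N$ by $20!$ gives the last assertion.
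\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $d\ge2$. By Theorem \ref{known}(1), after increasing $b$ we may assume that $H$ is very ample. Then each $bH-D_i$ is pseudo-effective. By Theorem \ref{known}(4), a small $\Q$-factorialization of $X$ has a very ample divisor of bounded degree, with respect to which the strict transforms of the $D_i$ have bounded degree. So we may assume that our tuple lies in $\mathscr D(d,\epsilon,b,k)$.

Take $r$ and the fan of Theorem \ref{fan}, and let $q_1,\dots,q_k$ be the primitive generators of a maximal cone. For $s_i\ge0$ we have
$$\vol\Big(D\Big(\sum s_iq_i\Big)\Big)=\Big(\sum s_i\bP(q_i)\Big)^d .$$
The coefficients of this polynomial are non-negative elements of $r^{-d}\Z$. Their sum is $\vol(D(\sum q_i))$, which is bounded. This proves (2).

Theorem \ref{fan} also gives $r^d\vol(D(m))\in\Z$ for all $m\in\Z^k_{\ge0}$. It remains to remove the dependence of $r$ on $k$. Volumes depend only on numerical classes, so it suffices to bound the number of classes among the $D_i$. The Picard number of $X$ is bounded. By the Hodge index theorem, the quadratic form
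$$D\longmapsto2(D\cdot H^{d-1})^2-H^d\,(D^2\cdot H^{d-2})$$
on $N^1(X)$ is positive definite, and it takes integer values on Cartier classes. A fixed multiple of each $D_i$ is Cartier, and the form is bounded on the $D_i$ by Lemma \ref{ample}. A ball of bounded radius in a Euclidean space of bounded dimension contains only a bounded number of points at mutual distance at least one. This proves (1).
\end{proof}

\end{document}
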